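\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\pa{\partial}
\def\Ob{\overline\Omega}
\def\T{\mathcal T}
\def\P{\mathcal P}

\begin{document}
\title{A short proof of the lower bound by Tanner's law\\ for the thin film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the spreading of a droplet governed by the one dimensional thin film equation, in the limit of vanishing slip. Delgadino and Mellet \cite{DM} proved that the apparent support of the droplet grows at least as fast as Tanner's law predicts. We give a simpler proof of their theorem. A concave truncation in a classical identity produces Tanner's law, with its constant $1/3$, before any limit is taken. The limit then follows from Taylor's formula, Helly's theorem and Fatou's lemma. The argument also shows that the profiles converge at almost every time along a single subsequence, and that their limit satisfies the inequality locally in space.
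\end{abstract}

\section{Introduction}

\paragraph{The thin film equation with small slip.}
In the lubrication approximation, the height of a viscous droplet moved by surface tension solves a degenerate parabolic equation of fourth order \cite{Greenspan}. Let $\Omega=(0,\ell)$, $n\in(0,3)$ and $0<\eps<1/e$, and set
$$ L=|\ln\eps|,\qquad m(s)=s^3+\eps^{3-n}s^n. $$
The parameter $\eps$ measures the slip on the substrate. We study the problem
\begin{equation}\label{eq:tfe}
\begin{cases}
\pa_t u+\pa_x j=0,\quad j=L\,m(u)u_{xxx} & \mbox{in } (0,\infty)\times\Omega,\\
j=0,\quad u_x=0 & \mbox{on } (0,\infty)\times\pa\Omega,\\
u(0,\cdot)=u_{in} & \mbox{in }\Omega,
\end{cases}
\end{equation}
where $u_{in}\in H^1(\Omega)$ is non-negative and has mass $1$. Without slip, a moving contact line would dissipate an infinite amount of energy \cite{HS}. The factor $L$ speeds up time so that the motion remains visible as $\eps\to0$. Non-negative weak solutions of thin film equations were constructed in \cite{BF,BBD,BP}.

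\paragraph{Tanner's law and previous results.}
For small $\eps$ one expects a quasi-static evolution. Each droplet should be a parabola, and its edges should advance with speed $\frac13|u_x|^3$, in agreement with the law of Tanner \cite{Tanner}. The logarithmic time scale appears in the work of Glasner \cite{Glasner} and in the spreading estimates of Giacomelli and Otto \cite{GO}. For travelling waves, the law was justified by Giacomelli, Gnann and Otto \cite{GGO}, and its analogue in partial wetting by Gnann and Wisse \cite{GW}. Kn\"upfer and Vel\'azquez \cite{KV} give a formal description of other vanishing slip regimes. The result for general weak solutions is due to Delgadino and Mellet \cite{DM}, and theirs is the only earlier proof that we know of.

\paragraph{The apparent support.}
Following \cite{DM}, we describe the region wetted by a solution $u=u^\eps$ through the function
$$
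\rho^\eps=\frac1L\,B\Big(\frac{u^\eps}{\eps}\Big),\qquad
B(r)=\int_0^r\!\!\int_s^\infty\frac{dz}{z^2+z^{n-1}}\,ds .
$$
It vanishes where $u^\eps=0$ and is close to $1$ where $u^\eps$ is of order one. The function $B$ is chosen so that
\begin{equation}\label{eq:rhoeq}
\pa_t\rho^\eps=-uu_xu_{xxx}+\pa_xR,\qquad R=-\eps^{-1}B'(u/\eps)\,m(u)u_{xxx}.
\end{equation}

\paragraph{Main results.}
In all the statements, $u^\eps$ is a weak solution of \eqref{eq:tfe} in the class used in \cite{DM}, which is described in Section \ref{sec:apriori}. Positivity sets are subsets of $\Ob$, and openness and boundaries of such sets are understood relative to $\Ob$. As usual $\pa\Omega=\{0,\ell\}$.

The first result says that the apparent support does not recede.

\begin{theorem}\label{thm:rho}
Every sequence $\eps_k\to0$ has a subsequence along which $\rho^{\eps_k}(t)$ converges weakly-$*$ in $L^\infty(\Omega)$ for every $t\ge0$. The limit $\rho(t)$ satisfies $\rho(0)=\chi_{\{u_{in}>0\}}$ and
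$$ 0\le\rho(s)\le\rho(t)\le1\quad\mbox{a.e. in $\Omega$, whenever } 0\le s\le t. $$
\end{theorem}

Let $\Sigma(t)$ be the largest open subset of $\Ob$ on which $\rho(t)=1$ almost everywhere. These sets are non-decreasing in $t$. They are related to the profile of the droplet as follows.

\begin{theorem}\label{thm:u}
There is a further subsequence such that, for almost every $t>0$, $u^{\eps_k}(t)$ converges uniformly and weakly in $H^1(\Omega)$ to a function $w(t)$. This function satisfies
\begin{equation}\label{eq:para}
w_{xxx}(t)=0\ \mbox{ in }\{w(t)>0\},\qquad \int_\Omega w(t)\,dx=1,
\end{equation}
\begin{equation}\label{eq:supp}
\{w(t)>0\}\subset\Sigma(t),\qquad \pa\{w(t)>0\}\cap\Sigma(t)=\emptyset,
\end{equation}
and it is an accumulation point of $\{u^{\eps_k}(t)\}_k$ for the strong topology of $H^1(\Omega)$.
\end{theorem}

Let $v\ge0$ be continuous on $\Ob$ and equal to a polynomial $P_A$ on each connected component $A$ of $\{v>0\}$. The points of $\pa A$ are the endpoints of $A$ at which $v$ vanishes, and we call them \emph{contact points}. For $\vphi\ge0$ we set
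$$
\T(v,\vphi)=\frac13\sum_A\sum_{x\in\pa A}|P_A'(x)|^3\vphi(x).
$$
This is the quantity written $\frac13\int_{\pa\{v>0\}}|v'|^3\vphi\,d\mathcal H^0$ in \cite{DM}. We can now state the main theorem.

\begin{theorem}\label{thm:tanner}
The function $w$ belongs to $L^\infty(0,\infty;H^1(\Omega))$, and $w_x\in L^q(0,\infty;L^\infty(\Omega))$ for $3\le q\le5$. For all $0\le s<t$ and all non-negative $\vphi\in C^1(\Ob)$,
\begin{equation}\label{eq:local}
\int_\Omega\big(\rho(t)-\rho(s)\big)\vphi\,dx\ \ge\ \int_s^t\T(w(\tau),\vphi)\,d\tau .
\end{equation}
In particular, as measures on $(0,\infty)$,
\begin{equation}\label{eq:global}
\frac d{dt}\int_\Omega\rho\,dx\ \ge\ \frac13\int_{\pa\{w>0\}}|w_x|^3\,d\mathcal H^0 .
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.5, 1.7 and 1.11 of \cite{DM} (we use the numbering of the arXiv version). There one starts from a sequence with $\rho^{\eps_k}\to\rho$ in $L^p(0,T;W^{-1,1}(\Omega))$. Our extractions do not change $\rho$, and $w(t)$ is an accumulation point of the original sequence of profiles. The bound in $L^4(0,\infty;W^{1,\infty}(\Omega))$ stated there is the case $q=4$. On an infinite time interval it has to be read as a bound on $w_x$, because $w(t)$ has mass $1$.

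We obtain somewhat more. In \cite{DM} the profiles are shown to converge only when $\Sigma(t)$ is a single interval. In general $w(t)$ is selected there among the accumulation points, and in the localized inequality the selection depends on $\vphi$.
\end{remark}

As in \cite{DM}, we obtain equality only under an additional assumption. The conditional result \cite[Theorem 1.13]{DM} is contained in the following consequence of \eqref{eq:local}.

\begin{corollary}\label{cor:cond}
Assume that for some $T>0$
\begin{equation}\label{eq:cond}
\lim_{k\to\infty}\int_0^T\!\!\int_\Omega u^{\eps_k}(u^{\eps_k}_{xx})^2\,dx\,dt=\int_0^T\!\!\int_{\{w>0\}}w\,w_{xx}^2\,dx\,dt .
\end{equation}
Then \eqref{eq:local} is an equality for $0\le s<t\le T$. Moreover $\rho(t)=\chi_{\Sigma(t)}$ for every $t\le T$ such that $\Sigma(t)$ is an interval.
\end{corollary}

\paragraph{Idea of the proof.}
For a function $f$ of class $C^{1,1}$, the product rule gives, on $\{u>0\}$,
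\begin{equation}\label{eq:id}
\begin{gathered}
-f(u)u_xu_{xxx}=f(u)u_{xx}^2-\tfrac13f''(u)u_x^4+\pa_xJ_f,\\
J_f=\tfrac13f'(u)u_x^3-f(u)u_xu_{xx}.
\end{gathered}
\end{equation}
The choice $f(s)=s$ gives the source term in \eqref{eq:rhoeq}, and it is the one made in \cite{DM}. The corresponding flux does not vanish as $\eps\to0$, so its limit has to be identified. This takes a localized coercivity estimate, strong convergence of the gradients in $L^3$, and lower semicontinuity along subsequences that depend on time \cite[Section 4]{DM}.

We use instead a concave function which equals $s$ below a small height $\delta$ and is constant above $2\delta$. The left side of \eqref{eq:id} hardly changes, because $u_{xxx}$ is small on $\{u>\delta\}$. The flux is now small, and the two other terms on the right are non-negative. The second one is an average of $\frac13|u_x|^3$ over the level sets between $\delta$ and $2\delta$, which is Tanner's law. A second observation spares us the selection of accumulation points: the product $(1-\rho^\eps)\int_0^xu^\eps$ is compact in time, and its limit determines the mass of every droplet.

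When $f$ is a power, \eqref{eq:id} is the computation behind the entropy estimates of Beretta, Bertsch and Dal Passo \cite{BBD} and of Bertozzi and Pugh \cite{BP}. From \cite{DM} we take, besides the setting, three ideas: the estimate of $R$ by the dissipation, the use of the Cauchy--Schwarz inequality on an interval of monotonicity to bound the slope, and the exclusion of contact points from $\Sigma(t)$ because $\rho$ cannot increase there. All of these steps are proved below.

\paragraph{Organization of the paper.}
Section \ref{sec:apriori} describes the solutions and derives the basic estimates, and Section \ref{sec:lip} bounds the slope. Theorems \ref{thm:rho}, \ref{thm:u} and \ref{thm:tanner} are proved in Sections \ref{sec:rho}, \ref{sec:u} and \ref{sec:tanner}, and Corollary \ref{cor:cond} in Section \ref{sec:cond}.

\section{Weak solutions and a priori estimates}\label{sec:apriori}

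We drop the index $\eps$ from $u^\eps$ when $\eps$ is fixed. Expressions containing $u_{xx}$ or $u_{xxx}$ are set equal to zero on $\{u=0\}$. Constants $C$ depend only on $n$, $\Omega$ and $u_{in}$. We write
$$
D(t)=L\int_\Omega m(u)u_{xxx}^2\,dx,\qquad E(t)=\int_\Omega uu_{xx}^2\,dx,\qquad J=\tfrac13u_x^3-uu_xu_{xx}.
$$

\paragraph{The class of solutions.}
Our standing hypothesis is that $u$ has the following properties.
\begin{itemize}
\item[(a)] $u$ is continuous and non-negative on $[0,\infty)\times\Ob$, and $u(0)=u_{in}$. For almost every $t$, we have $u(t)\in C^1(\Ob)\cap H^3_{loc}(\{u(t)>0\})$ and $u_x(t)=0$ on $\pa\Omega$.
\item[(b)] For all $t>0$, we have $\int_\Omega u(t)\,dx=1$, $E\in L^1(0,t)$ and
$$ \frac12\int_\Omega u_x(t)^2\,dx+\int_0^tD\,d\tau\le\frac12\int_\Omega (u_{in}')^2\,dx. $$
\item[(c)] Equations \eqref{eq:tfe} and \eqref{eq:rhoeq} hold weakly. That is, for $\vphi\in C^1(\Ob)$ and in $\mathcal D'(0,\infty)$, we have $\frac d{dt}\int_\Omega u\vphi\,dx=\int_\Omega j\vphi'\,dx$ and
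\begin{equation}\label{eq:weak}
\frac d{dt}\int_\Omega\rho^\eps\vphi\,dx=\int_\Omega uu_{xx}^2\,\vphi\,dx-\int_\Omega(J+R)\vphi'\,dx .
\end{equation}
\end{itemize}
These are the solutions to which the theorems of \cite{DM} refer; see Proposition 2.1, Remark 2.2 and the beginning of Section 3 there for their existence and regularity. In that paper $-\int J\vphi'$ is written, for smooth $\vphi$, as $-\frac56\int u_x^3\vphi'-\frac12\int uu_x^2\vphi''$. The two expressions agree because $(uu_x^2)_x=u_x^3+2uu_xu_{xx}$.

Estimates at a fixed time are made at times where the regularity in (a) holds and $D+E$ is finite. At such times $u_x=0$ on $\pa\Omega\cup\{u=0\}$, since $u\ge0$. Integrations by parts are carried out on each component of $\{u>0\}$. By (b),
\begin{equation}\label{eq:H1}
\|u(t)\|_{L^\infty}+\|u(t)\|_{H^1}\le C\qquad\mbox{for all }t\ge0 .
\end{equation}

\paragraph{Estimates involving $B$.}

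\begin{lemma}\label{lem:B}
We have
\begin{equation}\label{eq:log}
\big|L(1-\rho^\eps)+\ln(\eps+u)\big|\le C
\end{equation}
and
\begin{equation}\label{eq:R}
\int_\Omega \big(R^2+(1-\rho^\eps)^2j^2\big)\,dx\le C\,\frac DL .
\end{equation}
\end{lemma}

\begin{proof}
For $r\ge1$ we have $0\le\frac1r-B'(r)\le\int_r^\infty z^{n-5}dz\le r^{n-4}$. For $r\le1$ we have $B'(r)\le1+\int_r^1z^{1-n}dz$, so on $(0,1)$ the function $B'$ is integrable and $r^{n/2}B'(r)$ is bounded. Since $n<3$, it follows that for all $r>0$
$$ |B(r)-\ln(1+r)|\le C,\qquad (r^3+r^n)B'(r)^2\le C(1+r). $$
Take $r=u/\eps$. The first bound is \eqref{eq:log}, and the second gives $R^2\le C(\eps+u)\,m(u)u_{xxx}^2$. Finally, \eqref{eq:log} and $m(u)\le2(\eps+u)^3$ show that $L^2(1-\rho^\eps)^2m(u)\le C$, so that $(1-\rho^\eps)^2j^2\le C\,m(u)u_{xxx}^2$.
\end{proof}

In particular $0\le\rho^\eps\le1+C/L$. From (b) and from \eqref{eq:weak} with $\vphi=1$ we get
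\begin{equation}\label{eq:DE}
\int_0^\infty(D+E)\,dt\le C .
\end{equation}

\paragraph{The region where the film is thin.}
Let $\eta>0$. We integrate $(u_x+u_x|u_x|)\,\pa_x\min(u,\eta)$ by parts, and then use $\min(u,\eta)\le\sqrt{\eta u}$ and \eqref{eq:H1}. This gives
\begin{equation}\label{eq:thin}
\int_{\{u<\eta\}}\big(u_x^2+|u_x|^3\big)\,dx\le\int_\Omega\min(u,\eta)\,(1+2|u_x|)\,|u_{xx}|\,dx\le C\sqrt{\eta E}.
\end{equation}
Taking $\eta$ larger than the bound in \eqref{eq:H1}, we find $\int_\Omega|J|\,dx\le C\sqrt E$. Hence
\begin{equation}\label{eq:rhs}
\int_\Omega \big(uu_{xx}^2+|J|+|R|+|(1-\rho^\eps)j|\big)\,dx\le C(1+D+E).
\end{equation}

\section{Lipschitz regularity in space}\label{sec:lip}

The next lemma is needed only for the integrability of $w_x$ in Theorem \ref{thm:tanner}.

\begin{lemma}\label{lem:lip}
For almost every $t$, we have $\|u_x(t)\|_{L^\infty}^5\le C\,D(t)$.
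\end{lemma}

\begin{proof}
Suppose that $|u_x|$ attains its maximum $p>0$ at $x_1$. After a reflection we may assume $u_x(x_1)=p$. Let $x_0$ be the largest zero of $u_x$ in $[0,x_1)$, so that $u$ and $u_x$ are positive on $(x_0,x_1]$. Since $u_{xx}(x_1)=0$, we have $J(x_1)=p^3/3$. By the mean value theorem there are points $y\downarrow x_0$ with $u_{xx}(y)\ge0$, and at these points $J(y)\le u_x(y)^3/3\to0$. Identity \eqref{eq:id} with $f(s)=s$ gives $\pa_xJ\le-uu_xu_{xxx}$. Therefore
$$
\frac{p^3}3\le\int_{x_0}^{x_1}uu_x|u_{xxx}|\,dx\le\Big(\frac DL\Big)^{1/2}\Big(p\int_{u(x_0)}^{u(x_1)}\frac{s^2}{m(s)}\,ds\Big)^{1/2}.
$$
The last integral is at most $\int_0^\eps\eps^{n-3}s^{2-n}ds+\int_\eps^Cs^{-1}ds\le CL$. Thus $p^6\le CpD$.
\end{proof}

\section{The evolution of $\rho^\eps$}\label{sec:rho}

\subsection{Tanner's law for fixed $\eps$}
We set
$$ \delta=L^{-1/4},\qquad Q=\frac1{3\delta}\,u_x^4\,\chi_{\{\delta<u<2\delta\}} . $$
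The height $\delta$ is chosen so that
\begin{equation}\label{eq:bulk}
\int_{\{u>\delta\}}u_{xxx}^2\,dx\le\frac D{L\delta^3}=\delta D .
\end{equation}
The following inequality is the central step of the paper.

\begin{proposition}\label{prop:key}
For every non-negative $\vphi\in C^1(\Ob)$ and almost every $t$,
$$
\frac d{dt}\int_\Omega\rho^\eps\vphi\,dx\ \ge\ \int_\Omega Q\vphi\,dx-C\|\vphi\|_{C^1}\sqrt{\delta(D+E)} .
$$
\end{proposition}

\begin{proof}
Define $a\in C^{1,1}([0,\infty))$ by $a(0)=0$, $a'(0)=1$ and $a''=-\delta^{-1}\chi_{(\delta,2\delta)}$. Then
\begin{equation}\label{eq:a}
0\le a(s)\le\min(s,2\delta),\qquad 0\le a'\le\chi_{[0,2\delta)} .
\end{equation}
Let $f(s)=s-a(s)$, which vanishes on $[0,\delta]$. The function $J_f=J-J_a$ belongs to $H^1_0(\Omega)$, and $\frac13f''(u)u_x^4=Q$. We test \eqref{eq:id} with $\vphi$ and subtract the result from \eqref{eq:weak}:
$$
\frac d{dt}\int_\Omega\rho^\eps\vphi\,dx=\int_\Omega\big(Q+a(u)u_{xx}^2\big)\vphi\,dx-\int_\Omega f(u)u_xu_{xxx}\,\vphi\,dx-\int_\Omega(J_a+R)\vphi'\,dx .
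$$
The term $a(u)u_{xx}^2$ is non-negative. The $L^1$ norms of $f(u)u_xu_{xxx}$ and of $R$ are at most $C\sqrt{\delta D}$, by \eqref{eq:H1}, \eqref{eq:bulk} and \eqref{eq:R}. The $L^1$ norm of $J_a$ is at most $C\sqrt{\delta E}$, by \eqref{eq:a} and \eqref{eq:thin} with $\eta=2\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rho}}
From now on an index $k$ marks the quantities associated with $\eps_k$.

By \eqref{eq:weak}, \eqref{eq:rhs} and \eqref{eq:DE}, the continuous functions $t\mapsto\int_\Omega\rho_k\vphi\,dx$ are bounded in $W^{1,1}(0,T)$ for every $T$ and every $\vphi\in C^1(\Ob)$. We apply Helly's selection theorem for integer $T$ and for a countable set of such $\vphi$ which is dense in $L^1(\Omega)$. Since $0\le\rho_k\le1+C/L_k$, along a diagonal subsequence $\rho_k(t)$ has a weak-$*$ limit $\rho(t)$ for every $t\ge0$, and $0\le\rho(t)\le1$. The value of $\rho(0)$ follows from \eqref{eq:log} and $B(0)=0$.

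We now integrate Proposition \ref{prop:key} in time. The error term tends to zero by \eqref{eq:DE}. Hence, for $0\le s<t$ and non-negative $\vphi\in C^1(\Ob)$,
\begin{equation}\label{eq:limQ}
\int_\Omega\big(\rho(t)-\rho(s)\big)\vphi\,dx\ \ge\ \limsup_{k\to\infty}\int_s^t\!\!\int_\Omega Q_k\vphi\,dx\,d\tau .
\end{equation}
The right side is non-negative, so $\rho(s)\le\rho(t)$. \qed

\section{Proof of Theorem \ref{thm:u}}\label{sec:u}

We need two lemmas, which are proved at the end of the section. The first one relates $Q_k$ to the slopes at the contact points.

\begin{lemma}\label{lem:para}
Let $t$ be a time at which every $u_k(t)$ has the regularity in (a) and $\delta_kD_k(t)\to0$. Assume that $u_k(t)\to v$ uniformly. Then $v'''=0$ in $\{v>0\}$ and $v'=0$ on $\pa\Omega\cap\{v>0\}$. The slope $P_A'(x)$ at each contact point $x\in\pa A$ is non-zero, and
\begin{equation}\label{eq:liminf}
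\liminf_{k\to\infty}\int_\Omega Q_k(t)\vphi\,dx\ge\T(v,\vphi)\qquad\mbox{for all non-negative }\vphi\in C(\Ob).
\end{equation}
\end{lemma}

The second one controls the distribution of mass. Let $M(t,x)=\int_0^xu(t,y)\,dy$.

\begin{lemma}\label{lem:mass}
Along a subsequence, $(1-\rho_k(t))M_k(t)$ converges weakly-$*$ in $L^\infty(\Omega)$ for every $t\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:u}]
\emph{Choice of the subsequence.}
We start from the subsequence of Lemma \ref{lem:mass}. Fix a countable base of open intervals $I$ of $\Ob$. For each $I$, choose a non-negative $\vphi_I\in C^1(\Ob)$ with $\{\vphi_I>0\}=I$, and let
$$ t_I=\inf\{t\ge0:\ I\subset\Sigma(t)\}\in[0,\infty]. $$
For $\vphi=\vphi_I$ and $t_I<s<t$, the left side of \eqref{eq:limQ} is zero. Since $Q_k\ge0$, this means that $\int_\Omega Q_k\vphi_I\,dx\to0$ in $L^1_{loc}(t_I,\infty)$. Also $\delta_kD_k\to0$ in $L^1(0,\infty)$. After a diagonal extraction these countably many sequences converge almost everywhere. We discard the exceptional times, the times $t_I$, and the times at which (a) fails for some $k$. There remains a set $\P\subset(0,\infty)$ of full measure such that, for $t\in\P$,
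\begin{equation}\label{eq:good}
\delta_kD_k(t)\to0,\qquad\int_\Omega Q_k(t)\vphi_I\,dx\to0\quad\mbox{for every }I\subset\Sigma(t).
\end{equation}

\emph{Accumulation points.}
Fix $t\in\P$. By \eqref{eq:H1}, the sequence $u_k(t)$ is relatively compact in $C(\Ob)$. Let $v$ be an accumulation point. It has mass $1$, and Lemma \ref{lem:para} applies along a subsequence converging to $v$, so $v$ satisfies \eqref{eq:para}. Along this subsequence, \eqref{eq:log} gives $\rho_k(t)\to1$ on $\{v>0\}$. Hence $\{v>0\}\subset\Sigma(t)$.

By \eqref{eq:liminf} and \eqref{eq:good}, $\T(v,\vphi_I)=0$ for every $I\subset\Sigma(t)$. The slopes at contact points are non-zero, so no contact point lies in $\Sigma(t)$. Every component of $\{v>0\}$ is therefore a component of $\Sigma(t)$, and $v$ satisfies \eqref{eq:supp}.

\emph{Uniqueness of the accumulation point.}
Let $v$ and $\tilde v$ be two accumulation points, and let $V$ and $\tilde V$ be their primitives vanishing at $0$. Both $(1-\rho(t))V$ and $(1-\rho(t))\tilde V$ are equal to the limit in Lemma \ref{lem:mass}. Thus $\rho(t)=1$ a.e. on the open set $\{V\ne\tilde V\}$, and so $V=\tilde V$ outside $\Sigma(t)$. We also have $V=\tilde V$ on $\pa\Omega$. It follows that $v-\tilde v$ has integral zero on each component $A$ of $\Sigma(t)$.

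On $A$, each of $v$ and $\tilde v$ is either positive or identically zero. So $v-\tilde v$ is a polynomial of degree at most two on $A$, and at each endpoint of $A$ either this polynomial or its derivative vanishes. Such a polynomial does not change sign in $A$. Its integral is zero, so it is zero. Outside $\Sigma(t)$ both functions vanish. Hence $v=\tilde v$, and the whole sequence $u_k(t)$ converges to a function $w(t)$, uniformly and weakly in $H^1(\Omega)$.

\emph{The strong topology.}
By \eqref{eq:DE} and Fatou's lemma, for almost every $t\in\P$ the sequence $E_k(t)$ has a bounded subsequence. Along it, \eqref{eq:thin} gives $\limsup_k\int_{\{w<\eta/2\}}(\pa_xu_k)^2dx=O(\sqrt\eta)$. On the compact set $\{w\ge\eta/2\}$ we have $\pa_xu_k\to w_x$ uniformly, by \eqref{eq:bulk}. Letting $\eta\to0$, we see that this subsequence converges strongly in $H^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:para}]
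We omit $t$. By \eqref{eq:bulk},
\begin{equation}\label{eq:third}
\int_{\{u_k>\delta_k\}}|u_k'''|^2\,dx\to0 .
\end{equation}
Together with the uniform convergence, this shows that $u_k\to v$ in $H^3$, hence in $C^2$, on every compact interval contained in $\{v>0\}$. The first two assertions follow.

Let $x_0$ be a contact point of a component $A$, and let $P=P_A$. At the other endpoint of $A$ either $P$ or $P'$ vanishes. So $P$ is not a multiple of $(x-x_0)^2$, and $p=P'(x_0)\ne0$. By symmetry we may assume that $x_0$ is the left endpoint of $A$, so that $p>0$.

Fix $x_1$ in the interior of $A$. For large $k$, let $(y_k,x_1]$ be the largest interval of this form in $\Omega$ on which $u_k>\delta_k$. Taylor's formula at $x_1$ and \eqref{eq:third} give
\begin{equation}\label{eq:taylor}
\|u_k-P\|_{C^1([y_k,x_1])}\to0 .
\end{equation}
We have $\limsup y_k\le x_0$, because $v>0$ on $(x_0,x_1]$. We have $\liminf y_k\ge x_0$ by \eqref{eq:taylor}, because $u_k\ge0$ while $P<0$ immediately to the left of $x_0$. Hence $y_k\to x_0$ and $u_k'(y_k)\to p$. Since $u_k'(0)=0$, for large $k$ we have $y_k>0$, and therefore $u_k(y_k)=\delta_k$.

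Let $z_k$ be the first point to the right of $y_k$ at which $u_k=2\delta_k$. Then $z_k\to x_0$, again because $v>0$ on $(x_0,x_1]$. By \eqref{eq:taylor}, $u_k'\to p$ uniformly on $[y_k,z_k]$. For large $k$, $\delta_k^{-1}u_k'\,dx$ is thus a probability measure on this interval, and
$$
\int_{y_k}^{z_k}Q_k\vphi\,dx=\frac13\int_{y_k}^{z_k}(u_k')^3\vphi\ \frac{u_k'\,dx}{\delta_k}\ \longrightarrow\ \frac13\,p^3\vphi(x_0).
$$
The intervals attached to two different pairs $(A,x_0)$ are disjoint for large $k$: either they shrink to different points, or $u_k'$ has opposite signs on them. Summing over finitely many pairs and taking the supremum, we obtain \eqref{eq:liminf}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
The functions $M$ and $\pa_xM=u$ are continuous and uniformly bounded, and (c) gives $\pa_tM=-j\in L^2((0,\infty)\times\Omega)$. For $\vphi\in C^1(\Ob)$ we use $M\vphi$ as a time dependent test function in \eqref{eq:weak}. This is justified by mollifying $M$ in time, since $\rho^\eps$ is bounded and $uu_{xx}^2$, $J$, $R$ are integrable on $(0,T)\times\Omega$. We get
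\begin{align*}
\frac d{dt}\int_\Omega(1-\rho^\eps)M\vphi\,dx={}&-\int_\Omega(1-\rho^\eps)j\vphi\,dx-\int_\Omega uu_{xx}^2\,M\vphi\,dx\\
&+\int_\Omega(J+R)(u\vphi+M\vphi')\,dx .
\end{align*}
By \eqref{eq:rhs} and \eqref{eq:DE}, the right side is bounded in $L^1(0,T)$ uniformly in $\eps$. We conclude with Helly's theorem, as in the proof of Theorem \ref{thm:rho}.
\end{proof}

\section{Proof of Theorem \ref{thm:tanner}}\label{sec:tanner}

The function $w$ is measurable as an almost everywhere limit, and it belongs to $L^\infty(0,\infty;H^1(\Omega))$ by \eqref{eq:H1}. Lemma \ref{lem:lip} and Fatou's lemma give
$$
\int_0^\infty\|w_x\|_{L^\infty}^5\,dt\le C\liminf_{k\to\infty}\int_0^\infty D_k\,dt\le C .
$$

Next we check that $t\mapsto\T(w(t),\vphi)$ is measurable. On a component of $\{w(t)>0\}$, the function $J[w]=\frac13w_x^3-ww_xw_{xx}$ has derivative $-ww_{xx}^2\le0$ and equals $\frac13w_x^3$ at the endpoints. In particular $|J[w]|\le\frac13\|w_x\|_{L^\infty}^3$. Integrating by parts and summing over the components, we find for almost every $t$
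\begin{equation}\label{eq:Tform}
\T(w(t),\vphi)=\int_{\{w(t)>0\}}\big(ww_{xx}^2\,\vphi-J[w]\,\vphi'\big)\,dx,
\end{equation}
and the right side is measurable in $t$.

For $t\in\P$ the whole sequence $u_k(t)$ converges to $w(t)$. So \eqref{eq:limQ}, Fatou's lemma and \eqref{eq:liminf} give
$$
\int_\Omega\big(\rho(t)-\rho(s)\big)\vphi\,dx\ge\int_s^t\liminf_{k\to\infty}\int_\Omega Q_k\vphi\,dx\,d\tau\ge\int_s^t\T(w(\tau),\vphi)\,d\tau
$$
for all $0\le s<t$. This is \eqref{eq:local}, and the choice $\vphi=1$ gives \eqref{eq:global}.

Finally, $w_x$ is affine on each component of $\{w>0\}$ and vanishes at any endpoint which is not a contact point. Hence $\|w_x\|_{L^\infty}^3\le3\,\T(w,1)$, and \eqref{eq:local} yields $\int_0^\infty\|w_x\|_{L^\infty}^3\,dt\le3|\Omega|$. The exponents between $3$ and $5$ follow by H\"older's inequality. \qed

\section{Proof of Corollary \ref{cor:cond}}\label{sec:cond}

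Take $\vphi=1$ in \eqref{eq:weak} and in \eqref{eq:Tform}. Assumption \eqref{eq:cond} then says that \eqref{eq:local} is an equality for $s=0$, $t=T$ and $\vphi=1$. The difference between the two sides of \eqref{eq:local} is non-negative, additive in the time interval and additive in $\vphi$. Writing $1=\vphi+(1-\vphi)$, we see that it vanishes whenever $0\le s<t\le T$ and $0\le\vphi\le1$. By homogeneity it vanishes for all $\vphi\ge0$.

Now let $t\le T$ and let $\vphi\ge0$ be supported outside $\overline{\Sigma(t)}$. The sets $\{u_{in}>0\}$ and $\{w(\tau)>0\}$, for almost every $\tau\le t$, are contained in $\Sigma(t)$. So the equality with $s=0$ gives $\int_\Omega\rho(t)\vphi\,dx=0$, and $\rho(t)=0$ a.e. outside $\overline{\Sigma(t)}$. If $\Sigma(t)$ is an interval, its boundary has measure zero, and $\rho(t)=\chi_{\Sigma(t)}$. \qed

\end{document}
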